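\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\let\Im\relax\let\Re\relax
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jy}{\langle y\rangle}
\newcommand{\hK}{\widehat K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}

\begin{document}

\title{Sharp finite-size estimates for response functions of molecular systems}
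\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the linear response of a bound system above its ionization threshold, computed in a Dirichlet box of size $L$ with a smoothing parameter $\eta$. Dupuy and Levitt bounded the finite-size error by $C\eta^{-2}e^{-\alpha\eta L}$ for one electron in a short-range potential. We obtain the optimal exponential rate, for any number of electrons with Coulomb interactions. For one electron we compute the leading term of the error, and show that convergence persists far below $\eta=1/L$. In three dimensions the error in that regime is of order $1/(\eta L^2)$ on average over frequencies, and the threshold for convergence is $\eta\sim L^{-2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A molecule in a weak oscillating field absorbs energy at a rate described by its response function $\hK(\omega)$. Above the ionization threshold this function is governed by the continuous spectrum, which disappears when the computation is restricted to a box. The usual remedy is to evaluate the response function $\hK_L$ of the box at a complex frequency $\omega+i\eta$. We ask how large the resulting finite-size error is, and how small $\eta$ may be for a given box.

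Let $H=-\Delta+V$ have ground state $(E_0,\psi_0)$, and write $G(z)=(H-z)^{-1}$. For a perturbation $V_\cP$ and an observable $V_\cO$, set $f=V_\cP\psi_0$ and $g=V_\cO\psi_0$. Kubo's formula gives
\begin{equation}\label{eq:K}
\hK(\zeta)=-\langle g,G(E_0+\zeta)f\rangle-\langle f,G(E_0-\zeta)g\rangle,\qquad \Im\zeta>0 .
\end{equation}
The function $\hK_L$ is defined in the same way from the Dirichlet realization $H_L$ of $H$ on $\Omega_L=(-L,L)^d$ and its ground state. We study $\cE_L=\hK_L-\hK$. For one electron in a smooth potential with $|V|\le C\jx^{-\rho}$, $\rho>2$, the main theorem of Dupuy and Levitt \cite{DL} states that
\begin{equation}\label{eq:DL}
|\cE_L(\omega+i\eta)|\le C\eta^{-2}e^{-\alpha\eta L}
\end{equation}
for some $\alpha>0$. This bound is small only when $\eta$ is at least of order $\log L/L$. Coulomb potentials and interacting electrons are left open in \cite{DL}.

We improve \eqref{eq:DL} in three ways. Let $\kappa$ be the imaginary part of the momentum of the emitted electron. First, we show that the error decays essentially like $e^{-2\kappa L}$, for a class of Hamiltonians containing the many-electron Coulomb model. Second, for one electron we compute the leading term, which shows that this rate is optimal. Third, we treat the regime $\eta\ll 1/L$, in which there is no exponential decay but the reflections on the walls cancel each other. For $d=3$, under the assumptions of \cite{DL}, the error is at most a constant times
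\[
\Big(\frac1L+\frac1{\eta L^2}\Big)e^{-2\kappa L}
\]
for all small $\eta$. This holds pointwise in $\omega$ for $\eta\ge 1/L$, and on average for $\eta\le1/L$. Both terms are attained.

We know of no earlier rigorous improvement of \eqref{eq:DL}. That the travel time to the wall limits the frequency resolution is a familiar heuristic \cite{NY}. In lattice field theory, finite-volume corrections are described by sums over periodic images \cite{Lus}, and the leading correction to smeared spectral densities was recently derived, by the methods of that field, in \cite{BBH}. Our decay estimate is of Combes--Thomas type \cite{CT}. It uses the complex phase familiar from radiation conditions \cite{IS}; for operators without bound states, the same rate follows from finite propagation speed \cite{CGT}. Below $1/L$ we rely on the equidistribution of lattice points on spheres \cite{Iw,Du,DSP}, in the quantitative form provided by \cite{BH}. Lattice points in thin shells play a related role for point scatterers on tori \cite{Ye}.

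\section{Notations and assumptions}

The state space $\mathcal H$ is either $L^2(\R^d)$ or, for $N$ electrons and $d=3N$, its subspace of functions antisymmetric in the electrons of equal spin. All potentials are assumed to preserve $\mathcal H$. We write $\|\cdot\|$ for the $L^2$ norm or the operator norm, $(\phi,\psi)=\int\phi\psi$ for the bilinear pairing, $B_R$ for the ball of radius $R$, and $\jx=\sqrt{1+|x|^2}$.

\begin{assumption}[Hamiltonian]\label{a:H}
The potential $V$ is real, and $|V|$ is infinitesimally form-bounded with respect to $-\Delta$. The bottom $E_0$ of the spectrum of $H$ on $\mathcal H$ is a simple eigenvalue, and $E_0<\Sigma:=\inf\sigma_{\rm ess}(H)$.
\end{assumption}

Coulomb potentials, with fixed nuclei and electron repulsion, satisfy the form bound. We denote by $Q$ the quadratic form of $H$, and $H_L$ is given by its restriction to $H^1_0(\Omega_L)\cap\mathcal H$. The resolvent $G_L$ of $H_L$ acts on $\mathcal H$ by restriction to $\Omega_L$ and extension by zero. The ground states are real and normalized, with $\langle\psi_0,\psi_{0,L}\rangle\ge0$. We set $f_L=V_\cP\psi_{0,L}$ and $g_L=V_\cO\psi_{0,L}$.

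\begin{assumption}[Observable and perturbation]\label{a:obs}
$V_\cO$ and $V_\cP$ are real, measurable and polynomially bounded.
\end{assumption}

These two assumptions are always in force. We fix a compact interval $I\subset(\Sigma-E_0,\infty)$ of frequencies; negative frequencies follow from $\hK(-\bar\zeta)=\overline{\hK(\zeta)}$. For $\omega\in I$ and $0<\eta\le1$ we set
\[
z=E_0+\omega+i\eta,\quad k=\sqrt{z-\Sigma},\quad \kappa=\Im k=\frac{\eta}{2\Re k}>0,\quad \mu=\sqrt{\Sigma-E_0},\quad \kappa_*=\min(\kappa,\mu).
\]
All estimates are for $L$ large enough. The threshold on $L$ and the constants in $\lesssim$ and $O(\cdot)$ do not depend on $\omega$, $\eta$ or $L$. In particular $\kappa$ is comparable to $\eta$.

\begin{assumption}[One electron, short range]\label{a:SR}
$\mathcal H=L^2(\R^d)$ and $|V(x)|\le C\jx^{-\rho}$ with $\rho>1$.
\end{assumption}

This last assumption is made only where stated. It implies $\Sigma=0$ and the limiting absorption principle \cite{Ag}: for $s>1/2$, the operator $\jx^{-s}G(z)\jx^{-s}$ is norm continuous for $z\in E_0+I+i[0,1]$. In particular $\hK$ has continuous boundary values on $I$.

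\section{Main results}

\subsection{The exponential rate}
Let $\hK^\cO$ and $\hK^\cP$ be the response functions obtained when both potentials equal $V_\cO$, respectively $V_\cP$. We measure the error against the smoothed absorption spectra, through
\[
\mathcal A(\omega,\eta)=1+\sup_{\eta\le t\le1}\big(|\Im\hK^\cO(\omega+it)|+|\Im\hK^\cP(\omega+it)|\big).
\]

\begin{theorem}\label{t:rate}
For every $\theta<1$ there is $C>0$ such that, for all $\omega\in I$ and $0<\eta\le1$,
\[
|\cE_L(\omega+i\eta)|\le C\,\mathcal A(\omega,\eta)\Big(1+\frac1{\eta L}\Big)e^{-2\theta\kappa_*L}.
\]
\end{theorem}

The proof is in Section~\ref{s:trunc}. Since $\mathcal A\lesssim1/\eta$, the theorem contains \eqref{eq:DL} on $I$. By Fatou's theorem, $\mathcal A$ stays bounded as $\eta\to0$ for almost every $\omega$. It is locally uniformly bounded wherever a limiting absorption principle holds. This is the case under Assumption~\ref{a:SR}, and for Coulomb systems outside the closed countable set of thresholds and eigenvalues \cite{PSS}. The factor $\eta^{-2}$ is then absent for $\eta\ge1/L$. The exponent has a simple meaning: $2\kappa L$ is $\eta$ times the duration of a round trip to the wall at speed $2\Re k$.

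\subsection{The leading term}
For one electron, set $\tilde\phi=\phi-VG(z)\phi$. For a unit vector $n$, define the emission amplitudes
\[
a_\cP(n)=\int e^{-ikn\cdot y}\tf(y)\,dy,\qquad a_\cO(n)=\int e^{-ikn\cdot y}\tg(y)\,dy .
\]

\begin{theorem}\label{t:lead}
Let Assumption~\ref{a:SR} hold with $\rho>(d+1)/2$, and fix $\mu'<\mu$. For $\omega\in I$ and $1/L\le\eta\le1$ with $\kappa\le\mu'$,
\[
|\cE_L(\omega+i\eta)|\le C L^{-(d-1)/2}e^{-2\kappa L}.
\]
Moreover, uniformly in this range as $\eta L\to\infty$,
\[
\cE_L(\omega+i\eta)=\frac{i}{2k}\Big(\frac{k}{4\pi iL}\Big)^{\frac{d-1}2}e^{2ikL}\Big(\sum_{n\in\Z^d,\,|n|=1}a_\cO(n)a_\cP(n)+o(1)\Big).
\]
\end{theorem}

The proof is in Section~\ref{s:refl}. For $d\le3$ the condition on $\rho$ follows from that of \cite{DL}. The sum is nonzero in the example of Section~\ref{s:ex}. Hence this bound is attained, and the factor $2$ in the exponent of Theorem~\ref{t:rate} cannot be increased.

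\subsection{Smoothing below $1/L$}
Let $\ell_L=1/L$ if $d=1$, and $\ell_L=1/L^2$ if $d\ge2$.

\begin{theorem}\label{t:thr}
Let Assumption~\ref{a:SR} hold with $\rho>2$.
\begin{enumerate}
\item If $d\ge3$, then for every $\varepsilon>0$ there are $C,\delta>0$ such that $|\cE_L(\omega+i\eta)|\le CL^{-\delta}$ for all $\omega\in I$ and $L^{-2+\varepsilon}\le\eta\le1$.
\item If $d=2$, $\eta_L\to0$ and $\eta_LL^2/\log L\to\infty$, then $\cE_L(\cdot+i\eta_L)\to0$ in measure on $I$.
\item Let $d\ge1$, $V\in L^1$, $V_\cO=V_\cP$, and $\Im\hK\not\equiv0$ on $I$. If $\eta_L\to0$ and $\cE_L(\cdot+i\eta_L)\to0$ in measure on $I$, then $\eta_L/\ell_L\to\infty$.
\end{enumerate}
\end{theorem}

With Theorem~\ref{t:rate} for $d=1$, this determines the critical power of $L$ in every dimension. For $d=3$ we also obtain the size of the error.

\begin{theorem}\label{t:mean}
Let Assumption~\ref{a:SR} hold with $d=3$ and $\rho>2$. For all $0<\eta\le1/L$,
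\[
\|\cE_L(\cdot+i\eta)\|_{L^1(I)}\le\frac{C}{\eta L^2}.
\]
For fixed $\varepsilon>0$ and $L^{-2+\varepsilon}\le\eta\le1/L$, the same bound holds in $L^2(I)$. If in addition $V$ is radial, $V_\cO=V_\cP=x_1$ and $\Im\hK\not\equiv0$ on $I$, then $\|\cE_L(\cdot+i\eta)\|_{L^2(I)}\ge c/(\eta L^2)$ in this range, with $c>0$.
\end{theorem}

Both theorems are proved in Section~\ref{s:small}. Together with Theorem~\ref{t:lead}, they give an exact criterion in three dimensions. Under the hypotheses of Theorem~\ref{t:thr}(3), and for $\eta_L\to0$,
\[
\hK_L(\cdot+i\eta_L)\to\hK\ \text{ in }L^1(I)\quad\Longleftrightarrow\quad \eta_LL^2\to\infty .
\]

\subsection{Remarks}

\subsubsection{Choice of $\eta$}
Under the assumptions of \cite{DL}, the smoothing error $\hK(\omega+i\eta)-\hK(\omega)$ is $O(\eta)$. For $d=3$, Theorem~\ref{t:lead} with $\eta=1/L$ thus gives a total error $O(1/L)$, without the logarithmic loss caused by \eqref{eq:DL}.

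\subsubsection{Open cases}
We do not prove a pointwise bound of order $L^{o(1)}/(\eta L^2)$ in Theorem~\ref{t:mean}. This is a smoothed version of the conjectured bound in the lattice point problem for the sphere. Uniform convergence down to $L^{-2+\varepsilon}$ for $d=2$ raises a similar question about sums of two squares in very short intervals. For Coulomb potentials we prove only Theorem~\ref{t:rate}, which gives no convergence below $\eta=1/L$.

\section{An explicit example}\label{s:ex}

Take the polarizability of a radial system: $d=3$, $V$ radial with $\rho>2$, and $V_\cO=V_\cP=x_1$. Then $\tf$ is $x_1$ times a radial function, so $a_\cO(n)=a_\cP(n)=a\,n_1$. By Lemma~\ref{l:point} below and limiting absorption, $a$ is continuous up to $\eta=0$. Since $V$ is real,
\begin{equation}\label{eq:opt}
-\Im\hK(\omega)=\Im\langle\tf,(-\Delta-k^2-i0)^{-1}\tf\rangle=\frac{k}{16\pi^2}\int_{S^2}|a\,n_1|^2\,dn=\frac{k|a|^2}{12\pi}.
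\end{equation}
The sum in Theorem~\ref{t:lead} equals $2a^2$. Therefore, as $\eta\to0$ and $\eta L\to\infty$,
\[
|\cE_L(\omega+i\eta)|=\frac{3|\Im\hK(\omega)|+o(1)}{L\sqrt{E_0+\omega}}\,e^{-2\kappa L}.
\]

\section{Exponential decay and truncation}\label{s:trunc}

We begin with a decay estimate whose constant does not deteriorate near the continuous spectrum. In the following lemma only, $k$ is a free parameter.

\begin{lemma}\label{l:decay}
Let $\theta<1$. Let $k$ range over a bounded subset of $\{\Im k>0\}$ that stays away from $0$, and put $\kappa=\Im k$. Let $H_\sharp$ be $H$ or $H_L$, and let $(H_\sharp-\Sigma-k^2)u=\phi$. Then, uniformly for $0\le a\le\theta\kappa$,
\[
\|e^{a|x|}u\|+\|e^{a|x|}\nabla u\|\lesssim\|u\|+\|\jx e^{a|x|}\phi\| .
\]
\end{lemma}

\begin{proof}
Let $\varepsilon>0$. The spectral projector $P$ of $H$ on $(-\infty,\Sigma-\varepsilon]$ has finite rank, so $\|P\one_{|x|>R}\|\to0$ as $R\to\infty$. We have $Q(w)-\Sigma\|w\|^2\ge-\varepsilon\|w\|^2-\mu^2\|Pw\|^2$. We also have $Q(w)\ge\frac12\|\nabla w\|^2-C\|w\|^2$. A convex combination gives $c,C,R>0$ such that
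\begin{equation}\label{eq:pers}
Q(w)-\Sigma\|w\|^2\ge c\|\nabla w\|^2-3\varepsilon\|w\|^2-C\|w\|^2_{L^2(B_R)},\qquad w\in H^1\cap\mathcal H .
\end{equation}

Let $r=(a/\kappa)\min(|x|,M)$ and $w=e^{-ikr}u$. Testing the equation against $e^{2\kappa r}u=e^{i\bar kr}w$ gives
\[
Q(w)-\Sigma\|w\|^2-k^2\!\int(1-|\nabla r|^2)|w|^2+2k\,\Im\!\int\bar w\,\nabla r\cdot\nabla w=\langle e^{2\kappa r}u,\phi\rangle .
\]
Divide by $k$ and take imaginary parts:
\[
\frac{Q(w)-\Sigma\|w\|^2}{|k|^2}+\int(1-|\nabla r|^2)|w|^2=-\frac1\kappa\Im\frac{\langle e^{2\kappa r}u,\phi\rangle}{k}.
\]
For $r=0$ both sides are $O(\|u\|^2+\|\phi\|^2)$, because $Q(u)=\Re(\Sigma+k^2)\|u\|^2+\Re\langle u,\phi\rangle$. Since $e^{2\kappa r}-1\le2\kappa re^{2\kappa r}$, the right side differs from its value for $r=0$ by $O(\|w\|\,\||x|e^{a|x|}\phi\|)$. On the left, use $|\nabla r|\le\theta$ and \eqref{eq:pers} with $6\varepsilon\le(1-\theta^2)\inf|k|^2$. As $\|w\|_{L^2(B_R)}\lesssim\|u\|$, we obtain $\|w\|_{H^1}\lesssim\|u\|+\|\jx e^{a|x|}\phi\|$. Now let $M\to\infty$.
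\end{proof}

In the rest of this section $\theta<1$ is arbitrary, so it is enough to prove each statement with $\theta^2$ in place of $\theta$ in the decay rates. We fix a smooth radial cutoff $\chi_L=\chi(\cdot/L)$, equal to $1$ on $B_{\theta L}$ and compactly supported in $B_L$. It maps $D(H)$ and $D(H_L)$ into $D(H)\cap D(H_L)$, where the two operators agree. The commutator $[H,\chi_L]=-2\nabla\chi_L\cdot\nabla-\Delta\chi_L$ has coefficients $O(1/L)$, supported in $|x|\ge\theta L$.

\begin{lemma}\label{l:gs}
The functions $e^{\theta\mu|x|}\psi_0$ and $e^{\theta\mu|x|}\psi_{0,L}$ are bounded in $H^1$, and $0\le E_{0,L}-E_0\lesssim e^{-2\theta\mu L}$. For $0\le a\le\theta\mu$ and $\phi\in\mathcal H$,
\[
|\langle\phi,\psi_{0,L}-\psi_0\rangle|\lesssim e^{-\theta(a+\mu)L}\|\jx e^{a|x|}\phi\| .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{l:decay} with $k=i\mu$ gives the decay of $\psi_0$. The identity $Q(\chi_L\psi_0)-E_0\|\chi_L\psi_0\|^2=\|\psi_0\nabla\chi_L\|^2$ and the variational principle then bound $E_{0,L}-E_0$. Lemma~\ref{l:decay} with $k=i\sqrt{\Sigma-E_{0,L}}$ gives the decay of $\psi_{0,L}$. Since $E_0$ is simple and isolated, $1-\langle\psi_0,\psi_{0,L}\rangle^2\lesssim E_{0,L}-E_0$. Hence $\langle\psi_0,\chi_L\psi_{0,L}\rangle=1+O(e^{-2\theta^2\mu L})$.

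Write $\phi=\langle\psi_0,\phi\rangle\psi_0+(H-E_0)v$ with $\|v\|\lesssim\|\phi\|$. By Lemma~\ref{l:decay}, $\|e^{a|x|}v\|\lesssim\|\jx e^{a|x|}\phi\|$. We have
\[
\langle\phi,\psi_{0,L}\rangle=\langle\phi,\psi_0\rangle\langle\psi_0,\chi_L\psi_{0,L}\rangle+(E_{0,L}-E_0)\langle v,\chi_L\psi_{0,L}\rangle+\langle v,[H,\chi_L]\psi_{0,L}\rangle+\langle\phi,(1-\chi_L)\psi_{0,L}\rangle .
\]
The last two terms involve only $|x|\ge\theta L$, where the weights give a factor $e^{-\theta(a+\theta\mu)L}$.
\end{proof}

We can now replace $\cE_L$ by a difference of resolvents,
\[
\cR_L=\langle g,(G_L(z)-G(z))f\rangle .
\]

\begin{proposition}\label{p:red}
The second terms of $\hK_L$ and $\hK$ in \eqref{eq:K} are bounded, and differ by $O(e^{-2\theta\mu L})$. Furthermore,
\begin{gather}
\cE_L(\omega+i\eta)=-\cR_L+O\big(\eta^{-2}e^{-\theta(\kappa_*+\mu)L}\big),\label{eq:red}\\
|\cR_L|\lesssim\Big(\frac1L+\frac1{\eta L^2}\Big)\big(1+\|G(z)f\|+\|G(z)g\|\big)^2e^{-2\theta\kappa_*L}.\label{eq:RL}
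\end{gather}
\end{proposition}

\begin{proof}
Let $a=\theta\kappa_*$. In the first term of $\hK_L$, replacing $E_{0,L}$ by $E_0$ costs $O(\eta^{-2}e^{-2\theta\mu L})$. Replacing $f_L$ by $f$ costs $\langle\phi,\psi_{0,L}-\psi_0\rangle$, with $\phi=V_\cP G_L(\bar z)g_L$. This function is supported in $\Omega_L$, so Lemma~\ref{l:decay} gives $\|\jx e^{a|x|}\phi\|\lesssim L^p/\eta$ for some $p$. Lemma~\ref{l:gs} applies, and $L^p$ is absorbed by decreasing $\theta$. We replace $g_L$ by $g$ in the same way.

Next let $u=G(z)f$, $v=G(\bar z)g$, and
\[
\phi_1=(1-\chi_L)f-[H,\chi_L]u,\qquad\phi_2=(1-\chi_L)g-[H,\chi_L]v .
\]
Then $G_L(z)f=\chi_Lu+G_L(z)\phi_1$ and $G_L(\bar z)g=\chi_Lv+G_L(\bar z)\phi_2$. Therefore
\[
\cR_L=-\langle g,(1-\chi_L)u\rangle+\langle\chi_Lv,\phi_1\rangle+\langle\phi_2,G_L(z)\phi_1\rangle .
\]
Put $M=1+\|u\|+\|v\|$. By Lemma~\ref{l:decay}, the $L^2$ norms of $u$ and $v$ on $|x|\ge\theta L$ are $O(Me^{-\theta aL})$. Those of $g$, $\phi_1$ and $\phi_2$ are $O(L^{-1}Me^{-\theta aL})$. With $\|G_L(z)\|\le1/\eta$ this proves \eqref{eq:RL}.

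The second terms involve the spectral parameter $E_0-\omega-i\eta$. There the resolvents are bounded by $1/\omega$, and the parameter $k$ of Lemma~\ref{l:decay} satisfies $\Im k\ge\mu$. The same two steps with $a=\theta\mu$ give the first assertion, and with it \eqref{eq:red}.
\end{proof}

\begin{lemma}\label{l:mono}
Let $\hK_\sharp$ be $\hK$ or $\hK_L$. For $0<\eta\le\eta'\le1$,
\[
|\hK_\sharp(\omega+i\eta)-\hK_\sharp(\omega+i\eta')|\lesssim\frac{\eta'}\eta\big(1+|\Im\hK_\sharp^\cO(\omega+i\eta')|+|\Im\hK_\sharp^\cP(\omega+i\eta')|\big).
\]
\end{lemma}

\begin{proof}
We write the proof for $\hK$. Let $z'=E_0+\omega+i\eta'$. The spectral theorem gives $\|G(\bar z)g\|\le(\eta'/\eta)\|G(z')g\|$. By the resolvent identity, the first terms of \eqref{eq:K} differ by at most $(\eta'/\eta)\,\eta'\|G(z')g\|\|G(z')f\|$. The second terms are bounded. Finally,
\begin{equation}\label{eq:im}
\eta'\|G(z')f\|^2=-\Im\hK^\cP(\omega+i\eta')+O(1),
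\end{equation}
and likewise for $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
Suppose $\eta\ge1/L$. By \eqref{eq:RL} and \eqref{eq:im}, $|\cR_L|\lesssim\mathcal A\,e^{-2\theta\kappa_*L}$. The remainder in \eqref{eq:red}, taken with some $\theta'\in(\theta,1)$, is at most $CL^2e^{-(\theta'-\theta)\mu L}e^{-2\theta\kappa_*L}$. This settles that case.

If $\eta<1/L$, the exponential factor is bounded below. Apply Lemma~\ref{l:mono} with $\eta'=1/L$ to $\hK$ and $\hK_L$. The first case bounds $\cE_L$, $\Im\hK_L^\cO$ and $\Im\hK_L^\cP$ at $\omega+i/L$ by $C\mathcal A(\omega,1/L)\le C\mathcal A(\omega,\eta)$.
\end{proof}

\section{Reflections on the boundary}\label{s:refl}

From now on Assumption~\ref{a:SR} holds, and we omit the argument $z=k^2$. Let $G^0$ and $G^0_L$ be the resolvents for $V=0$, and let $D=G_L^0-G^0$. All these operators are symmetric for $(\cdot,\cdot)$.

Put $w=(G_L-G)f$. From $Gf=G^0\tf$ and $G_Lf=G^0_L(\tf-Vw)$ we get
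\begin{equation}\label{eq:w}
(1+G^0V)w=D(\tf-Vw).
\end{equation}
Since $(1+G^0V)^{-1}=1-GV$, it follows that
\begin{equation}\label{eq:pair}
(\phi,w)=(\tilde\phi,D(\tf-Vw))\quad(\phi\in L^2),\qquad \cR_L=(\tg,D\tf)-(\tg,DVw).
\end{equation}

The operator $G^0$ is the convolution with a Hankel-type function $\Phi$, which satisfies
\begin{gather}
|\Phi(x)|\lesssim\gamma(x)e^{-\kappa|x|},\qquad\gamma(x)=|x|^{-(d-1)/2}+|x|^{-(d-1)},\notag\\
\Phi(x)=\frac i{2k}\Big(\frac k{2\pi i|x|}\Big)^{\frac{d-1}2}e^{ik|x|}\big(1+O(|x|^{-1})\big)\qquad(|x|\ge1).\label{eq:far}
\end{gather}
For $n\in\Z^d$, define the isometry $T_n$ by $(T_ny)_j=2Ln_j+(-1)^{n_j}y_j$. The method of images gives
\begin{equation}\label{eq:img}
D(x,y)=\sum_{n\ne0}(-1)^{n_1+\dots+n_d}\,\Phi(x-T_ny)\qquad(x,y\in\Omega_L),
\end{equation}
and $D(x,y)=-\Phi(x-y)$ otherwise.

Assume in this section that $\nu:=\rho-(d+1)/2>0$. For all $x$ and $R\ge0$,
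\begin{equation}\label{eq:conv}
\int_{|y|>R}\gamma(x-y)\jy^{-\rho}dy\lesssim\langle R\rangle^{-\nu},\qquad
\int_{|y|>R}\gamma(x-y)\jy^{-d-\nu}dy\lesssim\langle R\rangle^{-\nu}\jx^{-\frac{d-1}2}.
\end{equation}
Indeed, in the first integral the region $|x-y|\le\langle R\rangle$ contributes $O(\langle R\rangle^{(d+1)/2-\rho})$. Elsewhere the integrand is $O(|x-y|^{-d-\nu}+\jy^{-d-\nu})$. The second bound follows from the first where $|y|\ge|x|/2$ or $|x|\le2$, and from $\gamma(x-y)\lesssim\jx^{-(d-1)/2}$ elsewhere.

We also use the standard local estimate
\begin{equation}\label{eq:ell}
\|u\|_{L^\infty(B_R)}\le C_R\big(\|u\|_{L^1(B_{R+1})}+\|(H-z)u\|_{L^\infty(B_{R+1})}\big),
\end{equation}
and its translates.

\begin{lemma}\label{l:point}
If $|\phi|\lesssim\jx^{-d-\nu}e^{-\kappa|x|}$, then $|\tilde\phi|\lesssim\jx^{-d-\nu}e^{-\kappa|x|}$. This applies to $f$ and $g$ when $\kappa\le\mu'<\mu$.
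\end{lemma}

\begin{proof}
Let $X$ be the weighted $L^\infty$ space of functions that are $O(\jx^{-(d-1)/2}e^{-\kappa|x|})$. By \eqref{eq:conv}, we can fix $R$ so that $G^0V\one_{|x|>R}$ has norm at most $1/2$ on both $X$ and $L^\infty$. The function $u=G\phi$ lies in $L^\infty$ by \eqref{eq:ell}. By limiting absorption and \eqref{eq:ell}, it is bounded on $B_R$ uniformly in $z$. So the right side of
\[
(1+G^0V\one_{|x|>R})u=G^0(\phi-V\one_{B_R}u)
\]
is uniformly bounded in $X$. A Neumann series gives $\|u\|_X\lesssim1$, and hence the bound on $\tilde\phi=\phi-Vu$. The last assertion follows from Lemma~\ref{l:gs} and \eqref{eq:ell}.
\end{proof}

Reflected waves grow towards the wall, so we measure them in the norm $\|w\|_Y=\|e^{-\kappa|x|}w\|_{L^\infty}$. Put $\Lambda_L=L^{-(d-1)/2}e^{-2\kappa L}$.

\begin{lemma}\label{l:Y}
Let $\eta\ge1/L$. If $|\phi|\lesssim\jx^{-d-\nu}e^{-\kappa|x|}$, then $\|D\phi\|_Y\lesssim\Lambda_L$. Moreover,
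\[
\|DV\|_{Y\to Y}\lesssim L^{-\nu}\log L+L^{-(d-1)/2}e^{-\kappa L}.
\]
\end{lemma}

\begin{proof}
If $x$ or $y$ lies outside $\Omega_L$, then $|x|+|x-y|+|y|\ge2L$. By \eqref{eq:conv}, this part of the kernel contributes $O(\Lambda_L)$ to $\|D\phi\|_Y$. For $x,y\in\Omega_L$ and $n\ne0$, we have $|x|+|x-T_ny|+|y|\ge2L|n|$ and $|T_n^{-1}x|=|x-2Ln|\ge L$. By \eqref{eq:conv}, the $n$th image contributes $O(L^{-(d-1)/2}e^{-2\kappa L|n|})$. These terms sum to $O(\Lambda_L)$ because $\kappa L\gtrsim1$.

For $DV$ we must integrate $\gamma(x-T_ny)\jy^{-\rho}$ in $y$ against the factor
\[
e^{-\kappa(|x|+|x-T_ny|-|y|)}\le e^{-\kappa(|T_ny|-|y|)},
\]
where $n=0$ stands for the part outside $\Omega_L\times\Omega_L$. In all terms that occur, $|T_ny|\ge|y|$ and $|T_ny|\ge2L|n|-|y|$. The factor is thus at most $\min(1,e^{-2\kappa L(|n|-\sqrt d)})$, which is summable. By \eqref{eq:conv}, the region $|y|\ge L/2$ contributes $O(L^{-\nu})$. If $|y|<L/2$, then $|x-T_ny|\ge L/2$ in all terms that occur, and the left side above is at most $e^{-\kappa L\max(1,|n|)}$. This region contributes $O(L^{-(d-1)/2}e^{-\kappa L}\int_{B_L}\jy^{-\rho})$, which is within the stated bound.
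\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lead}]
By elliptic regularity $w$ is bounded, so $w\in Y$. Let $v=D(\tf-Vw)$. By \eqref{eq:w} and \eqref{eq:conv}, for a large fixed $R$,
\[
\|w\|_Y\le\|v\|_Y+\tfrac12\|w\|_Y+C\|w\|_{L^\infty(B_R)} .
\]
Apply \eqref{eq:pair} and Lemma~\ref{l:point} to all $\phi$ with $|\phi|\le\one_{B_{R+1}}$. This gives $\|w\|_{L^1(B_{R+1})}\lesssim\|v\|_Y$. Since $(H-z)w=0$ in $\Omega_L$, \eqref{eq:ell} yields
\[
\|w\|_Y\lesssim\|v\|_Y\lesssim\Lambda_L+\|DV\|_{Y\to Y}\|w\|_Y .
\]
The norm of $DV$ is small if $d\ge2$, and also if $d=1$ and $\eta L$ is large. In these cases $\|w\|_Y\lesssim\Lambda_L$. Since $\int|\tg|e^{\kappa|x|}\lesssim1$, \eqref{eq:pair} gives
\[
|\cR_L|\lesssim\Lambda_L,\qquad\cR_L=(\tg,D\tf)+O(\Lambda_L\|DV\|_{Y\to Y}).
\]
For $\theta$ close to $1$ the remainder in \eqref{eq:red} is $o(\Lambda_L)$, because $\kappa\le\mu'<\mu$. This proves the upper bound. The remaining case, $d=1$ with $\eta L$ bounded, follows from Theorem~\ref{t:rate}.

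By Lemma~\ref{l:Y} and the symmetry of $D$, restricting $\tf$ and $\tg$ to a ball $B_R$ changes $(\tg,D\tf)$ by $O(R^{-\nu}\Lambda_L)$. Let $x,y\in B_R$ with $R$ fixed. The terms with $|n|>1$ in \eqref{eq:img} sum to $o(\Lambda_L)$ as $\eta L\to\infty$. The terms with $|n|=1$ have sign $-1$, and $|x-T_ny|=2L-n\cdot(x+y)+O(R^2/L)$. Insert \eqref{eq:far}, let $\eta L\to\infty$, and then let $R\to\infty$. The expansion follows from \eqref{eq:red}.
\end{proof}

\section{Small smoothing parameters}\label{s:small}

We may decrease $\rho$ and assume $2<\rho<3$. Let $W=\jx^{-\rho/2}$ and $\|D\|_W=\|WDW\|$. By limiting absorption, $\|WGW\|$, $\|W^{-1}\tf\|$ and $\|W^{-1}\tg\|$ are bounded. Hence \eqref{eq:w} gives $\|Ww\|\lesssim\|WD\tf\|+\|D\|_W\|Ww\|$. By \eqref{eq:pair}, there is $c_0>0$ such that
\begin{equation}\label{eq:pert}
\|D\|_W\le c_0\quad\Longrightarrow\quad|\cR_L|\lesssim\|D\|_W,\qquad|\cR_L-(\tg,D\tf)|\lesssim\|WD\tf\|\,\|WD\tg\| .
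\end{equation}
For $\eta\ge L^{-2}$ the remainder in \eqref{eq:red} is exponentially small in $L$, and we do not mention it again.

\subsection{Uniform convergence}
We first reduce to a ball much smaller than the box.

\begin{lemma}\label{l:tail}
Let $d\ge2$ and $\beta>0$. For $\eta\ge L^{-2}$ and $R\ge1$,
\[
\|D-\one_{B_R}D\one_{B_R}\|_W\lesssim L^\beta R^{1-\rho/2}.
\]
\end{lemma}

\begin{proof}
Since $\|\jx^{-1}G^0\jx^{-1}\|\lesssim1$, it suffices to prove $\|\jx^{-1}G_L^0\jx^{-1}\|\lesssim L^\beta$. The Dirichlet eigenvalues of $-\Delta$ are of the form $\lambda_m=\pi^2m/(4L^2)$, with $m$ an integer. Those above $\Re z+1$ contribute at most $1$.

Let $\phi$ be an eigenfunction with $\lambda_m\le\Re z+1$. Expand it in the orthonormal sine basis of the variables $x_3,\dots,x_d$. Each coefficient $\phi_j(x_1,x_2)$ is an eigenfunction of the square. By the divisor bound for sums of two squares, it combines $O(L^{\beta/2})$ normalized modes, each bounded by $1/L$. Thus $|\phi_j|^2\lesssim L^{\beta/2-2}\|\phi_j\|^2$. Bounding $\jx^{-2}$ by $(1+x_1^2+x_2^2)^{-1}$ and using Parseval's formula, we get
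\[
\|\jx^{-1}\phi\|^2\lesssim L^{\beta/2-2}\log L\,\|\phi\|^2 .
\]
We conclude with $\sum_{\lambda_m\le\Re z+1}|\lambda_m-z|^{-1}\lesssim\eta^{-1}+L^2\log L$.
\end{proof}

\begin{proposition}\label{p:unif}
Let $d\ge3$ and $\varepsilon>0$. There is $\delta>0$ such that $\|D\|_W\lesssim L^{-\delta}$ for $L^{-2+\varepsilon}\le\eta\le1$.
\end{proposition}

\begin{proof}
Let $\delta_1$ be the exponent given by Proposition~\ref{p:lat} for $\varepsilon/3$. Put $\beta=\delta_1/(2d)$ and $R=L^\beta$. By Lemma~\ref{l:tail}, it suffices to estimate $\one_{B_R}D\one_{B_R}$. The parts of $G^0$ and $G_L^0$ with spectrum above $R$ have norm $O(1/R)$.

For an interval $J\subset[0,R]$, the Dirichlet spectral projector of $-\Delta$ has kernel
\[
\Pi_L(J;x,y)=\frac1{(4L)^d}\sum_{|q|^2\in J}\ \prod_{j=1}^d\big(e^{iq_j(x_j-y_j)}-(-1)^{n_j}e^{iq_j(x_j+y_j)}\big),\qquad q=\frac{\pi n}{2L},\ n\in\Z^d .
\]
Let $x,y\in B_R$. Expand the product and split the sum according to $n$ modulo $2$. Proposition~\ref{p:lat} applies to each piece with $X=4RL^2/\pi^2$, since the frequencies are $O(L^{\beta-1})$. The main terms that contain a factor $(-1)^{n_j}$ cancel between parity classes. The others sum to the kernel $\Pi(J;x,y)=(2\pi)^{-d}\int_{|q|^2\in J}e^{iq\cdot(x-y)}dq$ of the whole space. Therefore
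\[
|(\Pi_L-\Pi)(J;x,y)|\lesssim(|J|+\eta)\,L^{d\beta/2-2\delta_1}.
\]
Integrate by parts, using the primitive of $\Pi_L-\Pi$ that vanishes at $\Re z$:
\[
\Big|\int_{[0,R]}\frac{(\Pi_L-\Pi)(d\lambda;x,y)}{\lambda-z}\Big|\lesssim L^{d\beta/2-2\delta_1}\Big(1+\int_0^R\frac{d\lambda}{|\lambda-z|}\Big)\lesssim L^{d\beta/2-2\delta_1}\log L .
\]
The Hilbert--Schmidt norm of this kernel on $B_R\times B_R$ is $O(L^{3d\beta/2-2\delta_1}\log L)=O(L^{-\delta_1})$.
\end{proof}

With \eqref{eq:pert}, this proves Theorem~\ref{t:thr}(1).

\subsection{Averages over the frequency}
Put $h=\eta L^2$. The main tool is the following estimate, proved in Section~\ref{s:weyl}.

\begin{lemma}\label{l:ms}
Let $1\le h\le L$, $y\in B_{L/2}$, and let $B$ be any ball of radius $R\in[1,L/2]$. Then
\[
\int_I\int_{B\cap B_{L/2}}|D(x,y)|^2\,dx\,d\omega\lesssim
\begin{cases}R/h^2+R^3/(hL)&\text{if }d=3,\\ (\log L)/h&\text{if }d=2,\ R=1.\end{cases}
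\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:thr}(2)]
Theorem~\ref{t:lead} covers $\eta\ge1/L$, so let $h\le L$. By Lemma~\ref{l:tail}, restricting $D$ to $B_{\sqrt L}$ changes $\|D\|_W$ by $o(1)$. For $d=2$ the function $W^2$ is integrable. By Lemma~\ref{l:ms}, the squared Hilbert--Schmidt norm of the restriction of $WDW$ has integral $O(\log L/h)$ over $I$. So $\|D\|_W\to0$ in measure, and \eqref{eq:pert} applies.
\end{proof}

Now let $d=3$, so that $\nu=\rho-2\in(0,1)$. For $1\le h\le L$ define
\[
\cG_h=\{\omega\in I:\|D\|_W\le c_0\},\qquad\sigma=\sup_{\cG_h}\|D\|_W,\qquad\mathcal S_R=(\one_{B_R}\tg,D\one_{B_R}\tf).
\]

\begin{lemma}\label{l:good}
We have $|I\setminus\cG_h|\lesssim h^{-2}$. For $1\le R\le L/2$,
\[
\|\mathcal S_{L/2}\|_{L^2(I)}\lesssim\frac1h,\qquad\|\mathcal S_{L/2}-\mathcal S_R\|_{L^2(I)}\lesssim\frac{R^{-\nu}}h,\qquad\|\cR_L-\mathcal S_{L/2}\|_{L^2(\cG_h)}\lesssim\frac{\sigma^{\nu/2}+L^{-\nu}}h .
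\]
\end{lemma}

\begin{proof}
If $h\ge L^\nu$, then $\cG_h=I$ by Proposition~\ref{p:unif}. If $h<L^\nu$, restrict $D$ to $B_{\sqrt L}$, which changes $\|D\|_W$ by $o(1)$. In the Hilbert--Schmidt norm we may assume $|y|\le|x|$ by symmetry. Summing Lemma~\ref{l:ms} over dyadic shells in $x$, the integral over $I$ of the squared norm is at most
\[
C\sum_{R\le2\sqrt L\text{ dyadic}}R^{-\rho}R^{3-\rho}\Big(\frac R{h^2}+\frac{R^3}{hL}\Big)\lesssim\frac1{h^2}+\frac{L^{-\nu}}h\lesssim\frac1{h^2}.
\]
Chebyshev's inequality gives the first claim.

By Lemma~\ref{l:point}, $|\tf|+|\tg|\lesssim\jx^{-3-\nu}$ uniformly in $\omega$. Cover $\R^3$ by the unit balls centered on $\Z^3$. Minkowski's inequality and Lemma~\ref{l:ms} with radius $1$ give the next two claims.

For the last claim let $\omega\in\cG_h$. Then $WG^0W$ and $WG^0_LW$ are bounded. The identity $\eta\|G_L^0\phi\|^2=\Im\langle\phi,G^0_L\phi\rangle$ and its analogue for $G^0$ give
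\begin{equation}\label{eq:DL2}
\|D\phi\|^2\lesssim\eta^{-1}\|W^{-1}\phi\|^2=\frac{L^2}h\|W^{-1}\phi\|^2 .
\end{equation}
Write $\tf=f_1+f_2$ with $f_1=\one_{B_{L/2}}\tf$, and similarly for $\tg$. Then $\|f_2\|\lesssim L^{-3/2-\nu}$ and $\|W^{-1}f_2\|^2\lesssim L^{-1-\nu}$. Since $h\le L$, it follows that
\[
|(\tg,D\tf)-\mathcal S_{L/2}|+\|WDf_2\|^2\lesssim L^{-\nu}/h .
\]
By \eqref{eq:pert}, it remains to bound $\|Wv\|^2$ in $L^2(\cG_h)$ for $v=Df_1$; the argument for $g_1$ is the same.

For $R=2^{-j}L\ge1$ with $j\ge1$, put $Z_R=R^{-\rho}\|v\|^2_{L^2(B_R)}$. By \eqref{eq:DL2},
\[
\|Wv\|^2\lesssim\sum_RZ_R+L^{-\nu}/h .
\]
We have $Z_R\lesssim\|Wv\|^2\lesssim\sigma^2$. For a second pointwise bound, note that $(-\Delta-z)v=0$ in $\Omega_L$. With a cutoff $\chi_L$ equal to $1$ on $B_{L/2}$ and compactly supported in $B_L$, we have $\chi_Lv=G^0[-\Delta,\chi_L]v$. Caccioppoli's inequality gives $\|[\Delta,\chi_L]v\|\lesssim\|v\|/L$. The Agmon--H\"ormander estimate $\|\one_{B_R}G^0\one_{B_L}\|\lesssim\sqrt{RL}$ \cite{AH} and \eqref{eq:DL2} then give $Z_R\lesssim R^{-1-\nu}L/h$. Finally, Lemma~\ref{l:ms} and Minkowski's inequality bound $\int_IZ_R$. Together,
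\[
\int_{\cG_h}Z_R^2\lesssim\min\Big(\sigma^2,\frac{R^{-1-\nu}L}h\Big)\Big(\frac{R^{-1-\nu}}{h^2}+\frac{R^{1-\nu}}{hL}\Big)\lesssim\frac{\min(\sigma^2R,R^{-2\nu})}{h^2}\le\frac{\sigma^\nu R^{-\nu/2}}{h^2}.
\]
Take square roots and sum over $R$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{t:mean}]
Lemma~\ref{l:good} gives $\|\cE_L\|_{L^2(\cG_h)}\lesssim1/h$ for $1\le h\le L$. If $h\ge L^\varepsilon$, then $\cG_h=I$ by Proposition~\ref{p:unif}, and the $L^2$ bound follows.

For the $L^1$ bound it remains to treat $\omega\notin\cG_h$, or all $\omega\in I$ if $h<1$. In both cases $h<L^\nu$. Let $t(\omega)$ be the first number $t=2^j\max(h,1)$, $j\ge0$, such that $\omega\in\cG_t$. It exists, and is at most $2L^\nu$. By \eqref{eq:pert}, the functions $\hK_L$, $\hK^\cO_L$ and $\hK_L^\cP$ are bounded at $\omega+it(\omega)/L^2$. Lemma~\ref{l:mono} therefore gives $|\cE_L(\omega+i\eta)|\lesssim t(\omega)/h$. The set where $t(\omega)=2t$ is contained in $I\setminus\cG_t$, which has measure $O(t^{-2})$. So these frequencies contribute at most $Ch^{-1}(1+\sum_t1/t)\lesssim1/h$.
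\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bound in Theorem~\ref{t:mean}]
Here $\cG_h=I$ and $\sigma\to0$ by Proposition~\ref{p:unif}. By Lemma~\ref{l:good}, it suffices to prove $\|\mathcal S_R\|_{L^2(I)}\ge c/h$ for each large fixed $R$ and large $L$, with $c$ independent of $R$.

As in Section~\ref{s:ex}, the amplitude of $\one_{B_R}\tf$ is $a_Rn_1$, with $a_R=a+O(R^{-\nu})$. By \eqref{eq:opt}, $|a_R|$ is bounded below on a fixed subinterval of $I$. For $x,y\in B_R$,
\[
|x-T_ny|=2L|n|-\sum_j\frac{n_j}{|n|}\big(x_j-(-1)^{n_j}y_j\big)+O_R\Big(\frac1{L|n|}\Big).
\]
Insert this in \eqref{eq:img}, with $\Phi(x)=e^{ik|x|}/(4\pi|x|)$. The errors sum to $O_R(\sum_n(L|n|)^{-2}e^{-2\kappa L|n|})=O_R(1/(hL))$, so
\[
\mathcal S_R=-\frac{a_R^2}{8\pi L}\sum_{N\ge1}b_Ne^{2ikL\sqrt N}+O_R\Big(\frac1{hL}\Big),\qquad b_N=\sum_{|n|^2=N}(-1)^{n_2+n_3}\frac{n_1^2}{|n|^3}.
\]
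Let $r(N)$ be the number of $n\in\Z^3$ with $|n|^2=N$. Then $|b_N|\le r(N)/\sqrt N\lesssim N^\beta$ for every $\beta>0$. Moreover $b_1=2$ and $b_{4N}=r(N)/(6\sqrt N)$. Counting lattice points in a ball and applying Cauchy--Schwarz, we get $\sum_{N\le M}b_N^2\gtrsim M$ for all $M\ge1$. We take $M=(L/h)^2$.

Write $k=s+i\eta/(2s)$. Integrate the squared modulus of the series in $s$, against a fixed smooth bump supported where $|a_R|$ is bounded below. The diagonal terms contribute at least $cM$. For $N\ne N'$ put $T=\eta L(\sqrt N+\sqrt{N'})$. The corresponding integrand is the bump times $e^{2isL(\sqrt N-\sqrt{N'})}e^{-T/s}$, and
\[
\frac1{L|\sqrt N-\sqrt{N'}|}=\frac{T}{h|N-N'|}.
\]
Two integrations by parts bound the integral by $Ce^{-c'T}h^{-2}|N-N'|^{-2}$. The off-diagonal terms thus total
\[
O\Big(h^{-2}\sum_Nb_N^2e^{-c'\sqrt{N/M}}\Big)=O(h^{-2}M^{1+2\beta}).
\]
This is $o(M)$ for small $\beta$, since $h\ge L^\varepsilon$ and $M\le L^2$. Hence $\|\mathcal S_R\|^2_{L^2(I)}\gtrsim M/L^2=h^{-2}$.
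\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:thr}(3)]
Suppose that $h_L=\eta_L/\ell_L\le h_0$ along a subsequence. Put
\[
F_L(\zeta)=\langle f_L,G_L(E_{0,L}+\zeta)f_L\rangle,\qquad F(\omega)=\langle f,G(E_0+\omega+i0)f\rangle .
\]
By Proposition~\ref{p:red}, $F_L(\cdot+i\eta_L)\to F$ in measure. The function $F$ is continuous, and $\Im F=-\Im\hK$. Shrinking $I$, we may assume $\Im F>0$ on $I$.

We first find gaps in the spectrum of $H_L$. Let $N_L$, $N^0_L$ and $N_L^\pm$ be the Dirichlet eigenvalue counting functions for the potentials $V$, $0$ and $\pm|V|$. The first two lie between $N_L^+$ and $N_L^-$. With $\Delta_L$ the Dirichlet Laplacian, the Feynman--Kac bound on the heat kernel gives
\[
\int e^{-\lambda}|N_L-N_L^0|\,d\lambda\le\Tr\big(e^{\Delta_L+|V|}-e^{\Delta_L-|V|}\big)=\int_{-1}^1\Tr\big(|V|e^{\Delta_L-t|V|}\big)dt\le2e^{\|V\|_\infty}\|V\|_{L^1}.
\]
The set $E_{0,L}+I$ contains at least $c/\ell_L$ disjoint intervals of length $c\ell_L$ on which $N^0_L$ is constant. On at least half of them, the mean of $|N_L-N_L^0|$ is $O(1)$. Since $N_L$ is monotone, the middle third of such an interval contains $O(1)$ eigenvalues of $H_L$. It therefore contains a gap of length $2b\ell_L$, for a fixed $b>0$.

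These gaps cover a fixed proportion of $E_{0,L}+I$. We can thus choose one, centered at $E_{0,L}+\omega_L$, with the following property. Along a subsequence $\omega_L\to\omega_*$, and the functions $\varphi_L(\tau)=F_L(\omega_L+\ell_L\tau)$ satisfy $\varphi_L(\cdot+ih_L)\to F_*:=F(\omega_*)$ in measure on $(-b,b)$.

The function $(\varphi_L-F_*)/(\varphi_L-\overline{F_*})$ is holomorphic and bounded by $1$ in the upper half-plane. By the Poisson inequality for the logarithm of its modulus, it tends to $0$ on $\Im\tau>h_0$. By Vitali's theorem, $\varphi_L\to F_*$ on the whole upper half-plane. But $\varphi_L(\tau)=\int(t-\tau)^{-1}dm_L(t)$, with $m_L\ge0$ supported in $|t|\ge b$. Hence, for all $y>0$,
\[
\frac{\Im\varphi_L(iy)}y=\int\frac{dm_L(t)}{t^2+y^2}\le2\int\frac{dm_L(t)}{t^2+b^2}=\frac{2\Im\varphi_L(ib)}b .
\]
In the limit $1/y\le2/b$, which is false for small $y$.
\end{proof}

\section{Appendix: mean square of the image sum}\label{s:weyl}

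We prove Lemma~\ref{l:ms} in the time domain. We use Weyl differencing and rational approximation, as in the study of the Schr\"odinger equation on tori \cite{Bo}. We write $|t|_\Z$ for the distance from $t$ to $\Z$.

\begin{proof}[Proof of Lemma~\ref{l:ms}]
Choose $\chi\in C_c^\infty(\R)$ even and equal to $1$ on $\{q^2\le E_0+\max I+1\}$. Let
\[
p_t(x)=\frac1{2\pi}\int\chi(q)e^{iqx-itq^2}dq,\qquad P_t(x)=\sum_{j\in\Z}p_t(x+4Lj)=\frac1{4L}\sum_{q\in\frac\pi{2L}\Z}\chi(q)e^{iqx-itq^2}.
\]
Then $\Phi(x)=i\int_0^\infty e^{izt}\prod_jp_t(x_j)\,dt+\Phi'(x)$. Here $\Phi'$ is the inverse Fourier transform of a smooth symbol, so it decays faster than any power of $|x|$, uniformly in $z$.

For $x,y\in B_{L/2}$ and $n\ne0$ we have $|x-T_ny|\ge L|n|$. So $\Phi'$ contributes $O(L^{-\infty})$ to \eqref{eq:img}. By non-stationary phase, the same is true of the times $t\le cL$, for a small $c>0$. For $t\ge cL$, add and subtract the term $n=0$, which is $O(t^{-d/2})$. The complete sum over $n$ factorizes, and Plancherel's formula gives
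\[
\int_I|D(x,y)|^2d\omega\lesssim L^{1-d}+\int_{cL}^\infty e^{-2\eta t}\prod_{j=1}^d|P_t(x_j-y_j)-P_t(x_j+y_j-2L)|^2dt .
\]
The term $L^{1-d}$ is acceptable because $h\le L$. After integration over $B$, the product is at most $Cm_R(t)^d$, where
\[
m_R(t)=\sup_{x_0}\int_{|x-x_0|\le R}|P_t(x)|^2dx .
\]

Majorize the indicator function of the interval by a dilated Fej\'er kernel with Fourier support in $[-1/R,1/R]$, and expand $|P_t|^2$. Only pairs of frequencies differing by $\pi u/(2L)$, with $|u|\le U:=L/R$, contribute. For fixed $u$ the remaining sum has a linear phase and a smooth amplitude. Two summations by parts give
\[
m_R(t)\lesssim\frac RL\,S(\alpha),\qquad S(\alpha)=\sum_{|u|\le U}\big(1+L|u\alpha|_\Z\big)^{-2},\qquad\alpha=\frac{\pi t}{4L^2}.
\]
By Dirichlet's theorem, $\alpha=a/q+\beta$ with $\gcd(a,q)=1$, $1\le q\le2U$ and $|\beta|\le1/(2Uq)$. If $q\nmid u$, then $|u\alpha|_\Z\ge\frac12|ua/q|_\Z$. These terms sum to $O((1+U/q)q^2/L^2)=O(1)$. If $q\mid u$, then $|u\alpha|_\Z=|u\beta|$. Thus
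\[
S(\alpha)\lesssim1+\min\Big(\frac Uq,\frac1{Lq|\beta|}\Big).
\]

Let $c'/L\le\alpha\le A$, with $c'=\pi c/4$. If $a=0$, then $S(\alpha)\lesssim1$. Otherwise $1\le a\le2Aq$. The $d$th power of the minimum has integral $O(U^{d-1}/(Lq^d))$ in $\beta$. Therefore
\[
\int_{c'/L}^AS^d\,d\alpha\lesssim A+\frac{AU^{d-1}}L\sum_{1/(2A)\le q\le2U}q^{1-d}\lesssim\begin{cases}A+A^2U^2/L&(d=3),\\ A\log L&(d=2).\end{cases}
\]
We have $dt=(4L^2/\pi)\,d\alpha$ and $e^{-2\eta t}=e^{-8h\alpha/\pi}$. Integrating by parts replaces $A$ by $1/h$, up to a constant. Multiplying by $L^2(R/L)^d$ gives the lemma.
\end{proof}

\section{Appendix: lattice points in thin shells}

This appendix uses nothing from the preceding sections. For $p\in\{0,1\}^d$, the notation $n\equiv p$ means congruence modulo $2$.

\begin{proposition}\label{p:lat}
Let $d\ge3$ and $\varepsilon>0$. There is $\delta\in(0,1/4)$ such that, for all $X\ge2$, all intervals $J\subset[0,X]$, all $p$, and all $\xi\in\R^d$ with $|\xi|\le X^{\delta-1/2}$,
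\[
\Big|\sum_{n\equiv p,\ |n|^2\in J}e^{in\cdot\xi}-2^{-d}\int_{|y|^2\in J}e^{iy\cdot\xi}dy\Big|\lesssim(|J|+X^\varepsilon)X^{d/2-1-\delta}.
\]
\end{proposition}

For $d=3$ we treat directions and radii separately. Let $r_p(m)$ be the number of $n\in\Z^3$ with $n\equiv p$ and $|n|^2=m$.

For the directions we use the following consequence of \cite[Corollary 2]{BH}, a version of the bounds of Iwaniec and Duke that is uniform in the weight. There are absolute constants $A,\delta_0>0$ with this property. If $F(\tau)=\sum c_me^{2\pi im\tau}$ is a holomorphic cusp form of half-integral weight $w\ge5/2$ on $\Gamma_0(16)$, with Petersson norm $\|F\|$, then for $4\nmid m$
\begin{equation}\label{eq:BH}
|c_m|\lesssim w^A\,\Gamma(w)^{-1/2}\,\|F\|\,(4\pi m)^{w/2}\,m^{-1/4-\delta_0}.
\end{equation}

\begin{lemma}\label{l:dir}
There is $A'>0$ such that, for $m\ge1$ and $\xi\in\R^3$,
\[
\Big|\sum_{n\equiv p,\ |n|^2=m}e^{in\cdot\xi}-r_p(m)\frac{\sin(\sqrt m|\xi|)}{\sqrt m|\xi|}\Big|\lesssim(1+\sqrt m|\xi|)^{A'}m^{1/2-\delta_0}.
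\]
\end{lemma}

\begin{proof}
By inclusion--exclusion we may replace the parity class by a lattice $\Lambda$ that is a product of factors $\Z$ and $2\Z$. If $4\mid m$, all the $n_j$ are even and we can replace $n$ by $n/2$. So assume $4\nmid m$.

Let $P$ be a homogeneous harmonic polynomial of even degree $l\ge2$, with $|P|\le1$ on $S^2$. Then $F(\tau)=\sum_{n\in\Lambda}P(n)e^{2\pi i|n|^2\tau}$ is a cusp form of weight $w=l+3/2$ on $\Gamma_0(16)$ \cite{Sh}. Consider also the same series over the cosets of $\Lambda$ in its dual for the form $2n\cdot n'$. This dual lies in $\frac14\Z^3$, and the series transform unitarily among themselves under $SL_2(\Z)$. Therefore
\[
\sup_\tau(\Im\tau)^{w/2}|F(\tau)|\le\sup_{y\ge\sqrt3/2}\ \sum_{n\in\frac14\Z^3\setminus0}|n|^{-3/2}(|n|^2y)^{w/2}e^{-2\pi|n|^2y}\lesssim\sup_{t>0}t^{w/2+1}e^{-2\pi t}.
\]
The square of the right side is at most $\Gamma(w+3)(4\pi)^{-w-2}$. So $\|F\|\lesssim w^{3/2}\Gamma(w)^{1/2}(4\pi)^{-w/2}$, and \eqref{eq:BH} gives
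\[
\Big|\sum_{n\in\Lambda,\ |n|^2=m}P(n/|n|)\Big|\lesssim l^{A+3/2}m^{1/2-\delta_0}.
\]
For odd $l$ the sum vanishes. Now expand $\hat x\mapsto e^{i\sqrt m\,\xi\cdot\hat x}$ in spherical harmonics. The constant component gives the main term. For every $j$, the component of degree $l\ge1$ is bounded by $C_j\,l^{1/2-2j}(1+\sqrt m|\xi|)^{2j}$. Take $j$ large and sum over $l$.
\end{proof}

For the radii we approximate $L(1,\chi)$ by a short sum for all but very few characters. This is a classical idea; see \cite{GS} and the references there.

\begin{lemma}\label{l:rad}
For $0<\varepsilon<1$ there is $\delta>0$ such that, for all intervals $J\subset[1,X]$,
\[
\sum_{m\in J}\frac{r_p(m)}{\sqrt m}=\frac\pi4|J|+O\big((|J|+X^\varepsilon)X^{-\delta}\big).
\]
\end{lemma}

\begin{proof}
Let $r=\sum_pr_p$, and let $|p|$ be the number of odd entries of $p$. By symmetry, $r_p(m)=r(m)/\binom3{|p|}$ if $m\equiv|p|\pmod4$, and $r_p(m)=0$ otherwise. Gauss's formula for primitive representations (see \cite{HB}) gives
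\begin{equation}\label{eq:gauss}
\frac{r(m)}{\sqrt m}=\frac1\pi\sum_{l^2\mid m}\frac{c(m/l^2)}l\sum_{v\ge1}\frac{\chi_{m/l^2}(v)}v,\qquad\chi_m(v)=\Big(\frac{-4m}v\Big).
\end{equation}
Here $c(m)=0$ if $m\equiv0,4,7\pmod 8$, $c(m)=16$ if $m\equiv3\pmod8$, and $c(m)=24$ otherwise. The inner sum is $O(\log X)$.

Put $\beta=\varepsilon/8$, $j=\lceil2/\beta\rceil$ and $\gamma=\beta/(2j+2)$. For a primitive character $\chi$ of conductor at most $4X$, let $S_\chi(t)=\sum_{v\le t}\chi(v)$. The large sieve \cite[Theorem 7.13]{IK} states that
\[
\sum_\chi\Big|\sum_{v\le N}a_v\chi(v)\Big|^2\le(16X^2+N)\sum_{v\le N}|a_v|^2 .
\]
Apply it to $S_\chi(t)^j$ for $X^\beta\le t\le X^2$. With the divisor bound, this gives $\sum_\chi|S_\chi(t)|^{2j}\le t^{2j}X^{o(1)}$. So $|S_\chi(t)|>tX^{-\gamma}$ for at most $X^{2j\gamma+o(1)}$ characters. Let $t$ run through a geometric progression of ratio $1+X^{-\gamma}$. Then, apart from $O(X^\beta)$ exceptional characters,
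\[
|S_\chi(t)|\lesssim tX^{-\gamma}+X^\beta\qquad\text{for all }t\le X^2 .
\]

Call $m$ exceptional if the primitive character $\chi$ of $\mathbb Q(\sqrt{-m})$ is exceptional. Each such character determines the squarefree part of $m$. Hence $J$ contains $O(X^\beta(1+\sqrt{|J|}))$ exceptional integers.

Let $m$ be non-exceptional and $m'=m/l^2$. Since $\chi_{m'}(v)=\chi(v)\one_{\gcd(v,2m')=1}$, M\"obius inversion bounds the partial sums of $\chi_{m'}$ by $X^{o(1)}(tX^{-\gamma}+X^\beta)$ for $t\le X^2$. They are always at most $4X$. By partial summation, the terms with $v>Y:=X^{2\beta}$ contribute $O(X^{-\gamma+o(1)})$ to \eqref{eq:gauss}. The terms with $l>Y$ contribute $O(X^{o(1)}/Y)$. For exceptional $m$, both \eqref{eq:gauss} and its truncation to $l,v\le Y$ are $X^{o(1)}$. Summed over $J$, all these errors are $O((|J|+X^\varepsilon)X^{-\gamma/2})$.

In the truncated formula, multiplied by the congruence condition modulo $4$, the term $(l,v)$ is $O(1/(lv))$ and has period $8l^2v$ in $m$. The sum over $J$ is therefore $c_X|J|+O(Y^3)$, where $c_X$ does not depend on $J$ and $Y^3=X^{3\varepsilon/4}$. This proves the lemma with $c_X$ in place of $\pi/4$. For $J=[1,X]$, comparison with an integral shows that the left side equals $\pi X/4+O(\sqrt X)$. Hence $c_X=\pi/4+O(X^{-\gamma/2})$.
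\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lat}]
We may assume $\varepsilon<1$. Let $d=3$ and $\phi(t)=2\pi\sin(|\xi|\sqrt{t_+})/|\xi|$, so that $\int_{|y|^2\in J}e^{iy\cdot\xi}dy=\int_J\phi$. By Lemma~\ref{l:dir}, the lattice sum equals
\[
\frac1{2\pi}\sum_{m\in J,\ m\ge1}\frac{r_p(m)}{\sqrt m}\phi(m)+O\big((|J|+1)X^{A'\delta+1/2-\delta_0}\big).
\]
The supremum and the total variation of $\phi$ on $[0,X]$ are $O(\sqrt X)$. Partial summation with Lemma~\ref{l:rad} gives the result, for $\delta$ small enough.

For $d\ge4$, write $n=(n',n'')\in\Z^3\times\Z^{d-3}$. For each of the $O(X^{(d-3)/2})$ relevant values of $n''$, apply the case $d=3$ to $(J-|n''|^2)\cap[0,X]$. The errors are acceptable. The main term is
\[
\frac18\int_J\sum_{n''\equiv p''}e^{in''\cdot\xi''}\phi(t-|n''|^2)\,dt,
\]
with $\phi$ built from $\xi'$. Since $|\phi(t)-\phi(t')|\le2\pi|t-t'|^{1/2}$, the summand varies by $O(X^{1/4})$ over each cell of side $2$. Replacing the sum by $2^{3-d}$ times the integral costs $O(|J|X^{d/2-5/4})$.
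\end{proof}

\begin{thebibliography}{99}
\bibitem{Ag} S. Agmon, Spectral properties of Schr\"odinger operators and scattering theory, \emph{Ann. Scuola Norm. Sup. Pisa} 2 (1975), 151--218.
\bibitem{AH} S. Agmon and L. H\"ormander, Asymptotic properties of solutions of differential equations with simple characteristics, \emph{J. Analyse Math.} 30 (1976), 1--38.
\bibitem{BH} V. Blomer and G. Harcos, Hybrid bounds for twisted $L$-functions, \emph{J. Reine Angew. Math.} 621 (2008), 53--79; addendum, 694 (2014), 241--244.
\bibitem{Bo} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations I, \emph{Geom. Funct. Anal.} 3 (1993), 107--156.
\bibitem{BBH} F. A. Bresciani, M. Bruno and M. T. Hansen, Finite-volume effects on smeared spectral densities, arXiv:2606.14349.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds, \emph{J. Differential Geom.} 17 (1982), 15--53.
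\bibitem{CT} J.-M. Combes and L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34 (1973), 251--270.
\bibitem{Du} W. Duke, Hyperbolic distribution problems and half-integral weight Maass forms, \emph{Invent. Math.} 92 (1988), 73--90.
\bibitem{DSP} W. Duke and R. Schulze-Pillot, Representation of integers by positive ternary quadratic forms and equidistribution of lattice points on ellipsoids, \emph{Invent. Math.} 99 (1990), 49--57.
\bibitem{DL} M.-S. Dupuy and A. Levitt, Finite-size effects in response functions of molecular systems, \emph{SMAI J. Comput. Math.} 8 (2022), 273--294; arXiv:2102.09841.
\bibitem{GS} A. Granville and K. Soundararajan, The distribution of values of $L(1,\chi_d)$, \emph{Geom. Funct. Anal.} 13 (2003), 992--1028.
\bibitem{HB} D. R. Heath-Brown, Lattice points in the sphere, in \emph{Number Theory in Progress}, vol.~2, de Gruyter, 1999, 883--892.
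\bibitem{IS} T. Ikebe and Y. Sait\=o, Limiting absorption method and absolute continuity for the Schr\"odinger operator, \emph{J. Math. Kyoto Univ.} 12 (1972), 513--542.
\bibitem{Iw} H. Iwaniec, Fourier coefficients of modular forms of half-integral weight, \emph{Invent. Math.} 87 (1987), 385--401.
\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.
\bibitem{Lus} M. L\"uscher, Two-particle states on a torus and their relation to the scattering matrix, \emph{Nucl. Phys. B} 354 (1991), 531--578.
\bibitem{NY} T. Nakatsukasa and K. Yabana, 3D real-space calculation of the continuum response, arXiv:nucl-th/0201034.
\bibitem{PSS} P. Perry, I. M. Sigal and B. Simon, Spectral analysis of $N$-body Schr\"odinger operators, \emph{Ann. of Math.} 114 (1981), 519--567.
\bibitem{Sh} G. Shimura, On modular forms of half integral weight, \emph{Ann. of Math.} 97 (1973), 440--481.
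\bibitem{Ye} N. Yesha, Eigenfunction statistics for a point scatterer on a three-dimensional torus, arXiv:1207.4696.
\end{thebibliography}

\end{document}
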